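\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nz}[1]{\|#1\|_{\Z}}
\newcommand{\lip}[1]{\|#1\|_{\mathrm{Lip}}}

\numberwithin{equation}{section}

\begin{document}

\title{The correlations of Farey fractions at all distances}
\author{Claude}
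\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an asymptotic formula, with a power saving, for every
correlation of the Farey fractions of order $Q$. It is uniform in the
position of the box and holds in every interval $I$ with
$Q|I|\to\infty$. The correlations are Poissonian exactly when the
differences avoid the rationals of small denominator, and they are given
by explicit measures otherwise.
\end{abstract}

\maketitle

\section{Introduction}

The Farey fractions become uniformly distributed at a rate which Franel
\cite{Fra} and Landau \cite{Lan} tied to the Riemann hypothesis. On the
scale of their mean spacing they are far from random. Their gaps were
studied in \cite{Hall} and \cite{ABCZ}, and Boca and Zaharescu \cite{BZ}
showed that their correlation measures of every order exist and computed
them. This has since been carried over to fractions with restricted
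denominators (\cite{XZ}, \cite{BS} for pairs, \cite{CCC} for higher
correlations). In these works the box is fixed, so the members of a
tuple lie within $O(Q^{-2})$ of one another. Here we let the box sit
anywhere, and we also confine the fractions to short intervals.

Let $\FF_Q$ be the set of all rationals with denominator at most $Q$,
and let $N$ be the number of them in $[0,1)$. Then
\begin{equation}\label{N}
N=c_0Q^2+O(Q\log 2Q),\qquad c_0=3/\pi^2,\qquad Q^2/4\le N\le Q^2 .
\end{equation}
For $t\in\R^\nu$ write $\Delta t=(t_1-t_2,\dots,t_{\nu-1}-t_\nu)$. The
\emph{$\nu$-level correlation} of a box $\BB\subset\R^{\nu-1}$ in an
interval $I$, with $0<|I|\le1$, is
\begin{equation*}
\RR^{(\nu)}_{Q,I}(\BB)=\frac1{N|I|}\,\#\big\{\gamma\in\FF_Q^\nu:\
\gamma_\nu\in I,\ N\Delta\gamma\in\BB\big\}.
\end{equation*}
We allow repeated entries in $\gamma$. They do not occur for the boxes
$\BB\subset(0,\Lambda)^{\nu-1}$ of \cite{BZ}.

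With $\nz{\cdot}$ the distance to the nearest integer, define the
\emph{height}
\begin{equation*}
h(\theta)=\min_{c\in\Z,\ c\ge1}\big(c+N\nz{c\theta}\big).
\end{equation*}
It is small when $\theta$ is very close to a rational of small
denominator. One has $1\le h\ll Q$ and
$h(\theta+\theta')\le h(\theta)h(\theta')$. The $\theta\in[0,1]$ with
$h(\theta)\le R$ have measure $O(R^2/N)$, and $h(\theta)\to\infty$ as
$Q\to\infty$ for each fixed irrational $\theta$.

Next we attach a measure on $\R^{n-1}$ to each $\rho\in\Q^{n-1}$. Let
$m$ be a common denominator of the $\rho_j$, and put
$G_m=\SL_2(\Z/m^2\Z)$. For $\sigma\in G_m$ and $A,B\in\Z^{n-1}$ with
$\gcd(A_j,B_j)=1$ for all $j$, write $(p_j,p_j')=(B_j,A_j)\sigma$ and set
\begin{align*}
\kappa_j&=m/\gcd(m^2,\,mp_j,\,mp_j'-m\rho_jp_j),\\
\Omega_{A,B,\sigma}&=\{(x,y):0\le x<y\le1,\ \
0<\kappa_j(A_jy-B_jx)\le1\text{ for all }j\},\\
T_{A,B}(x,y)&=\bigg(\frac{c_0B_j}{y(A_jy-B_jx)}\bigg)_{1\le j\le n-1}.
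\end{align*}
The measure is
\begin{equation}\label{Rrho}
\RR_\rho(\mathcal A)=\frac2{|G_m|}\sum_{\sigma\in G_m}\sum_{A,B}
\area\big(\Omega_{A,B,\sigma}\cap T_{A,B}^{-1}(\mathcal A)\big).
\end{equation}
For $n=1$ it is the unit mass on a point.

The position of the box is described by a point $\xi\in\R^{\nu-1}$, which
may depend on $Q$. Define $\alpha\in\R^\nu$ by $\alpha_\nu=0$ and
$N\Delta\alpha=\xi$. Let $\Pi$ be a partition of $\{1,\dots,\nu\}$ into
blocks $C_1,\dots,C_k$ with $\nu\in C_k$, and let $j^*$ be the largest
element of the block containing $j$. Take a $c$ that attains the minimum
in $h(\alpha_j-\alpha_{j^*})$, and let $\rho_j$ be a multiple of $1/c$
nearest to $\alpha_j-\alpha_{j^*}$. Put
$\rho^{(i)}=(\rho_j)_{j\in C_i,\,j\ne j^*}$. We denote by $\MM_\Pi$ the
image of the product measure
\begin{equation*}
dt_1\cdots dt_{k-1}\prod_{i=1}^k
d\RR_{\rho^{(i)}}\big((\lambda_j)_{j\in C_i,\,j\ne j^*}\big)
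\end{equation*}
under the map $(t,\lambda)\mapsto\Delta s$, where
$s_j=t_i+N\rho_j+\lambda_j$ for $j\in C_i$, with $t_k=0$ and
$\rho_{j^*}=\lambda_{j^*}=0$. Thus different blocks are independent, and
each block follows a translate of a measure \eqref{Rrho}.

\begin{theorem}\label{T1}
For each $\nu\ge2$ there is $\delta=\delta(\nu)>0$ with the following
property. Let $1\le R\le Q|I|$ and $\xi\in\R^{\nu-1}$, and suppose that
\begin{equation}\label{hyp}
\begin{aligned}
h(\alpha_i-\alpha_j)&\ge R&&\text{if $i,j$ lie in different blocks of $\Pi$},\\
h(\alpha_i-\alpha_j)&\le R^\delta&&\text{if $i,j$ lie in the same block of $\Pi$}.
\end{aligned}
\end{equation}
Then, for every box $\BB\subset\xi+[-\Lambda,\Lambda]^{\nu-1}$,
\begin{equation}\label{main}
\RR^{(\nu)}_{Q,I}(\BB)=\MM_\Pi(\BB)+O_{\nu,\Lambda}(R^{-\delta}).
\end{equation}
Moreover, if $Q|I|\ge1$, then for every $\xi$ condition \eqref{hyp} holds
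for some $\Pi$ and some $R$ with
$(Q|I|)^{(\delta/\nu)^{\nu-1}}\le R\le Q|I|$.
\end{theorem}

When all blocks are singletons, $\MM_\Pi$ is Lebesgue measure. This leads
to a criterion for Poisson behaviour.

\begin{corollary}\label{C1}
Put $h_\xi=\min_{i<j}h(\alpha_i-\alpha_j)$. If $Q|I|\ge1$ and
$\BB\subset[-\Lambda,\Lambda]^{\nu-1}$ is a box, then
\begin{equation*}
\RR^{(\nu)}_{Q,I}(\xi+\BB)=\vol(\BB)
+O_{\nu,\Lambda}\big(\min\{h_\xi,Q|I|\}^{-\delta}\big).
\end{equation*}
If $\xi$ and $I$ vary with $Q$ and $Q|I|\to\infty$, then
$\RR^{(\nu)}_{Q,I}(\xi+\BB)\to\vol(\BB)$ for every box $\BB$ if and only
if $h_\xi\to\infty$.
\end{corollary}

\begin{remark}
(i) For $\xi=0$, $I=[0,1)$, $R=Q$ and a single block, we have $m=1$ and
$\kappa_j=1$. Then \eqref{main} gives Theorem 1 of \cite{BZ}.

(ii) The condition $Q|I|\to\infty$ cannot be weakened. Let $I=(0,L/Q]$
with $L$ a fixed positive integer. Then $\#(\FF_Q\cap I)/Q$ tends to the
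rational number $\sum_{a\le L}\varphi(a)(1/a-1/L)$, whereas
$N|I|/Q\to3L/\pi^2$. So for $\xi=0$ and a small box around the origin,
the difference $\RR^{(\nu)}_{Q,I}(\BB)-\MM_\Pi(\BB)$ does not tend to
zero.

(iii) The exponent $\delta$ is effective but very small, and we do not
determine its best value. For a smooth test function at $\xi=0$, the
error $O(Q^{-1}\log Q)$ of \cite{BZ} is much better than ours.
\end{remark}

For pairs on the whole circle we obtain a far stronger error term.

\begin{theorem}\label{T2}
For every $\xi\in\R$, every interval $\BB\subset\xi+[-\Lambda,\Lambda]$
and every $\eps>0$,
\begin{equation*}
\RR^{(2)}_{Q,[0,1)}(\BB)=|\BB|+O_{\Lambda,\eps}\bigg(Q^\eps
\Big(\frac1{h(\xi/N)}+\frac1{Q^{1/2}}\Big)\bigg).
\end{equation*}
\end{theorem}

Apart from the factor $Q^\eps$, this is best possible for heights up to
$Q^{1/2}$. Indeed, let $c\le\sqrt N$ be prime and $\xi=N/c$. Then
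$h(\xi/N)=c$. Also $\gamma+1/c\in\FF_Q$ whenever $c$ divides the
denominator of $\gamma\in\FF_Q$, so $\RR^{(2)}_{Q,[0,1)}(\{\xi\})\gg1/c$.
We do not know whether the term $Q^{-1/2}$ can be removed.

The proof of Theorem \ref{T1} uses the link between Farey fractions and
closed horocycles (\cite{Ma2}, \cite{AC}). Its main input is Proposition
\ref{P1}, on the joint equidistribution of several shifted horocycles.
For one horocycle, equidistribution in the optimal range of lengths is
due to Str\"ombergsson \cite{Str}. For fixed irrational shifts,
qualitative results follow from the theorems of Ratner and Shah; see
\cite[Theorem 10.2]{Ma1}, and \cite{BM} for related problems. Polynomial
rates for two factors were proved by Lindenstrauss, Mohammadi and Wang
\cite{LMW}, and Lindenstrauss, Mohammadi and Yang \cite{LMY} have
sketched a proof for any number of factors.

Proposition \ref{P1} is a statement of this known type. We need it
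uniformly in the level and for base points high in the cusp, and we prove
it directly from Selberg's spectral gap. The counting argument is a
quantitative form of Ratner's finite-fibre argument for joinings
\cite{Ra}, combined with a use of mixing that goes back to Venkatesh
\cite{Ven}. The closing lemma follows the pattern of \cite{EMV} and
\cite{LMW}, with a linearization step as in \cite{DM}. The proof of
Theorem \ref{T2} is elementary and starts from the M\"obius inversion
used in \cite{BZ}.

\section{An expression of the correlation sums by lattices}

Let $G=\SL_2(\R)$ act on row vectors, and put
\begin{equation*}
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},
\end{equation*}
so that $a(y)n(x)=n(yx)a(y)$. Let $X=\Gamma(M)\backslash G$, where
$\Gamma(M)$ is the principal congruence subgroup. Integrals over $X$ are
taken with respect to the invariant probability measure. The mean of a
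function on $G$ that is left invariant under some $\Gamma(M)$ does not
depend on the choice of $M$, and it is unchanged by left translation by
$n(\rho)$ for $\rho\in\Q$.

For $g\in G$ let
\begin{equation*}
\PP(g)=\{-c_0v/u:\ (u,v)=pg,\ \ p\in\Z^2\text{ primitive},\ \ 0<u\le1\}.
\end{equation*}
Since $(q,-a)\,n(x)a(Q^{-2})=(q/Q,\,Q(qx-a))$, we have
\begin{equation}\label{farey}
\PP\big(n(x)a(Q^{-2})\big)=c_0Q^2(\FF_Q-x).
\end{equation}
Also $\PP(gn(s))=\PP(g)-c_0s$. If $\rho,\rho'\in m^{-1}\Z$, then
$\PP(n(\rho)g)$ depends only on $\Gamma(m^2)g$. Moreover the determinant
of $pn(\rho)g$ and $p'n(\rho')g$ lies in $m^{-1}\Z$, so
\begin{equation}\label{gap}
s\in\PP(n(\rho)g),\ \ s'\in\PP(n(\rho')g)\quad\Longrightarrow\quad
s=s'\ \text{ or }\ |s-s'|\ge c_0/m .
\end{equation}
In particular every set $\PP(g)$ is $c_0$-separated. Hence all the sums
over bounded boxes below have $O(1)$ terms.

\begin{lemma}\label{L1}
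{\rm(i)} Let $\rho_1,\dots,\rho_{n-1}\in m^{-1}\Z$, $\rho_n=0$ and
$m^2\mid M$. For Borel $f\ge0$ on $\R^n$,
\begin{equation*}
\int_X\sum_{s_j\in\PP(n(\rho_j)g)}f(s)\,dg
=\int_\R\int f(t+\lambda_1,\dots,t+\lambda_{n-1},t)\,
d\RR_\rho(\lambda)\,dt .
\end{equation*}
{\rm(ii)} If $n=2$, $L\ge1$ and $J\subset[-L,L]\setminus\{0\}$ is an
interval, then $\RR_\rho(J)\ll L^2m^5|J|$.
\end{lemma}

\begin{proof}
(i) Replace $g$ by $\sigma^{-1}g$ and average over $\sigma\in\SL_2(\Z)$
modulo $m^2$. This gives an integral over $\SL_2(\Z)\backslash G$. Unfold
the sum over the primitive vector that produces $s_n$. The resulting
domain consists of the matrices
\begin{equation*}
b\,n(-t/c_0),\qquad b=\begin{pmatrix}-x&-1/y\\y&0\end{pmatrix},\qquad
0\le x<y\le1,\quad t\in\R .
\end{equation*}
On it $s_n=t$, and Siegel's mean value formula shows that the measure is
$(6/\pi^2)c_0^{-1}dx\,dy\,dt=2\,dx\,dy\,dt$.

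For primitive $p$ write $pn(\rho_j)\sigma^{-1}=\kappa(B_j,A_j)$, with
$(B_j,A_j)$ primitive and $\kappa>0$. This is a bijection between
primitive vectors. Here $\kappa$ is determined by the primitivity of
$\kappa(p_j,p_j'-\rho_jp_j)$, and $\gcd(mp_j,mp_j'-m\rho_jp_j)$ divides
$m^2$. So $\kappa=\kappa_j$. Finally
$(B_j,A_j)b=(A_jy-B_jx,\,-B_j/y)$, which gives \eqref{Rrho}.

(ii) Only terms with $B\ne0$ contribute. Since
$0<Ay-Bx\le1/\kappa_1\le m$, they satisfy $|B|\ll Lmy$. Hence
$1/y\ll Lm$ and $|A|\ll Lm^2$, so there are $O(L^2m^3)$ terms for each
$\sigma$. As $\partial T_{A,B}/\partial x\ge c_0/m^2$, each area is
$O(m^2|J|)$.
\end{proof}

Now take the data of Theorem \ref{T1}, with $\delta\le1/2$. Implied
constants may depend on $\nu$ and $\Lambda$. Put $D=R^\delta$, let
$m\le D^\nu$ be a common denominator of all the $\rho_j$, and take
$M=m^2$. The numbers $\tau_j=N(\alpha_j-\alpha_{j^*}-\rho_j)$ satisfy
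$|\tau_j|\le D$.

Let $H$ be a bounded Borel function supported in
$\xi+[-\Lambda-1,\Lambda+1]^{\nu-1}$. Fix a Lipschitz function $\psi\ge0$
on $\R$, supported in $[-1,1]$ and of integral $1$. Define
\begin{equation*}
f(s)=\psi(s_\nu)H\big(\xi+\Delta(s-\tau)\big),\qquad
\Sigma_f(g_1,\dots,g_k)=
\sum_{\substack{s_j\in\PP(n(\rho_j)g_i)\\ j\in C_i,\ 1\le i\le k}}f(s).
\end{equation*}
The function $f$ is supported where $s=\tau+O(1)$. Applying Lemma
\ref{L1}(i) in each block gives
\begin{equation}\label{Mexpr}
\int H\,d\MM_\Pi=\int_{X^k}\Sigma_f .
\end{equation}

Suppose that $H$ is Lipschitz, and let $\lip H$ be its sup norm plus its
Lipschitz constant. Put $z_i(x)=n(x+\alpha_{\max C_i})a(Q^{-2})$. Then
\begin{equation}\label{Rexpr}
\int H\,d\RR^{(\nu)}_{Q,I}=\frac1{|I|}\int_I
\Sigma_f\big(z_1(x),\dots,z_k(x)\big)dx+O\big(\lip H DR^{-1/2}\big).
\end{equation}
Indeed, by \eqref{farey} the sum runs over
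$s_j=c_0Q^2(\gamma_j-x-\alpha_{j^*}-\rho_j)$ with $\gamma_j\in\FF_Q$, and
\begin{equation*}
N\Delta\gamma=\xi+\Delta\Big(\frac N{c_0Q^2}\,s-\tau\Big).
\end{equation*}
By \eqref{N} we have $N/(c_0Q^2)=1+O(R^{-1/2})$, and $s=O(D)$ in all
relevant terms. Each $\gamma_\nu$ occurs in $O(1)$ such terms. Finally,
$c_0Q^2\int_I\psi(s_\nu)\,dx=1_I(\gamma_\nu)$ for all but $O(1)$ values
of $\gamma_\nu$.

\section{A closing lemma}

Let $\|\cdot\|$ be the Euclidean norm on matrices. It is
submultiplicative, and on $G$ it satisfies $\|g^{-1}\|=\|g\|$ and
$\|g^{-1}-1\|=\|g-1\|$. Let $\ell(g)$ be the length of a shortest nonzero
vector of $\Z^2g$. Implied constants in this section are absolute.

\begin{lemma}\label{L2}
If $0<Y\le|I|^2\le1$ and $0<\eps\le1$, then the set of $x\in I$ with
$\ell(n(x)a(Y))<\eps$ has measure $O(\eps|I|)$.
\end{lemma}

\begin{proof}
For such $x$ there is a reduced fraction $a/q$ with
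$1\le q\le\eps Y^{-1/2}$ and $|x-a/q|<\eps Y^{1/2}/q\le|I|$. There are
$O(4^i|I|+1)$ possible fractions with $2^i\le q<2^{i+1}$. Summing over
$i$ bounds the measure by $O(\eps^2|I|+\eps Y^{1/2})$.
\end{proof}

\begin{lemma}\label{L3}
Let $K$ be larger than an absolute constant. Let $\alpha\in\R$, let
$g\in G$ with $\|g\|\le K$, and let $0<K^{200}Y\le|I|^2\le1$. Let $E$ be
the set of $x\in I$ for which there are $\gamma,\gamma'\in\SL_2(\Z)$ with
\begin{equation*}
\|\gamma n(x)a(Y)\|\le K,\qquad
\|\gamma'n(\alpha)\gamma^{-1}-g\|\le K^{-200}.
\end{equation*}
If $|E|\ge|I|/K$, then $\nz{c\alpha}\le cY$ for some integer
$1\le c\le K^{55}$.
\end{lemma}

\begin{proof}
For $x\in E$ fix such matrices $\gamma_x,\gamma_x'$, and put
$w_x=\gamma_xn(x)a(Y)$ and $g_x=\gamma_x'n(\alpha)\gamma_x^{-1}$.

\emph{Step 1: two returns that do not commute.} Let $L=K^{14}$. By Lemma
\ref{L2}, at least half of $E$ satisfies $\ell(n(x)a(YL))\ge K^{-2}$. So
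these points contain a set $E'$ of measure at least $YL/(4K)$ inside an
interval of length $YL$. Fix $x_0\in E'$, and for $x\in E'$ put
\begin{equation*}
\sigma_x=\gamma_x\gamma_{x_0}^{-1}
=w_x\,n\big((x_0-x)/Y\big)w_{x_0}^{-1},\qquad
\sigma_x'=\gamma_x'(\gamma_{x_0}')^{-1}=g_x\sigma_xg_{x_0}^{-1}.
\end{equation*}
Then $\|\sigma_x\|\ll K^{16}$ and $\|\sigma_x'\|\ll K^{18}$. If
$\gamma_x=\gamma_{x'}$, then $|x-x'|\le K^2Y$. Hence there are
$\gg K^{11}$ distinct matrices $\sigma_x$.

Suppose that they all commute. An abelian subgroup of $\SL_2(\Z)$ is of
one of three kinds. It may have order at most $6$. It may lie in
$\pm\sigma^\Z$ with $\sigma$ hyperbolic, and then it has $O(\log K)$
elements of norm $O(K^{16})$. Both are impossible here. Otherwise it
consists of matrices $\pm(1+t\,p^\perp p)$ with $t\in\Z$, where $p$ is a
fixed primitive row vector and $p^\perp$ is a primitive column vector
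with $pp^\perp=0$. Counting these gives $|p|\ll K^{5/2}$.

Write $pw_{x_0}=(u,v)$, and choose $x\in E'$ with
$|x-x_0|\ge YL/(10K)$. Since $p\sigma_x=\pm p$,
\begin{equation*}
\big(u,\ v+u(x-x_0)/Y\big)=\pm pw_x .
\end{equation*}
Both $pw_x$ and $pw_{x_0}$ are $O(K^{7/2})$, so $u\ll K^{9/2}/L$. Then
$pw_{x_0}a(L)$ has length $O(K^{-5/2})$, contrary to the choice of $E'$.
Thus some $\sigma_{x_1}$ and $\sigma_{x_2}$ do not commute.

\emph{Step 2: $g$ is nearly rational.} The linear map
$W\mapsto(W\sigma_{x_i}-\sigma'_{x_i}W)_{i=1,2}$ on real $2\times2$
matrices has integer coefficients of size $O(K^{18})$. The product of the
squares of its nonzero singular values is a positive integer, so each of
these singular values is $\gg K^{-54}$. The image of $g$ is
$O(K^{-182})$. Hence the kernel contains a matrix $W=g+O(K^{-128})$, and
$\det W=1+O(K^{-127})$.

If $W'$ is also in the kernel, then $W^{-1}W'$ commutes with
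$\sigma_{x_1}$ and $\sigma_{x_2}$, so it is scalar. The kernel is
therefore a line. By Cramer's rule it contains an integer matrix $W_0$ of
norm $O(K^{54})$ which is a positive multiple of $W$. With
$d_0=(\det W_0)^{1/2}\ll K^{54}$ we get
\begin{equation*}
W_0/d_0=g+O(K^{-126}).
\end{equation*}

\emph{Step 3: one matrix works on all of $I$.} For an integer matrix $W$
of determinant $d_0^2$, put
\begin{equation*}
P_W(x)=d_0^{-1}a(Y)^{-1}n(-x-\alpha)\,W\,n(x)a(Y)-1 .
\end{equation*}
Its entries are polynomials in $x$ of degree at most $2$. For $x\in E$,
\begin{equation*}
g_xw_x\,P_W(x)\,w_x^{-1}=d_0^{-1}\gamma_x'W\gamma_x^{-1}-g_x .
\end{equation*}
So $W_x=(\gamma_x')^{-1}W_0\gamma_x$ satisfies
$\|P_{W_x}(x)\|\ll K^{-123}$. Conversely, $\|P_W(x)\|\le K^{-58}$ implies
$\|\gamma_x'W\gamma_x^{-1}-W_0\|\ll K^{-1}$, and hence $W=W_x$.

Suppose that no $W$ satisfies $\|P_W\|\le K^{-59}$ throughout $I$. For
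$x\in E$ let $J_x$ be the largest interval centred at $x$ on which
$\|P_{W_x}\|\le K^{-59}$. Its radius is positive and at most $|I|$, and
the bound is attained on $J_x$. On the concentric dilate $5J_x$ we have
$\|P_{W_x}\|\ll K^{-59}$. Hence $W_{x'}=W_x$, and so
$\|P_{W_x}(x')\|\ll K^{-123}$, for all $x'\in E\cap5J_x$. The Remez
inequality for quadratic polynomials gives
$|E\cap5J_x|\ll K^{-32}|J_x|$. By Vitali's covering lemma
$|E|\ll K^{-32}|I|$, a contradiction.

So some $W=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has
$\|P_W\|\le1$ on $I$. The upper right entry of $P_W$ gives
\begin{equation*}
|ax+b-(x+\alpha)(cx+d)|\le d_0Y\qquad(x\in I).
\end{equation*}
Therefore $|c|\ll d_0Y/|I|^2$, which forces $c=0$. Next
$|a-d|\ll d_0Y/|I|$, which forces $a=d=\pm d_0$. Thus $d_0$ is an integer
and $\nz{d_0\alpha}\le d_0Y$.
\end{proof}

\section{Joint equidistribution of shifted horocycles}

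For a real function $F$ on $X$, let $\lip F$ be the least $L$ such that
$|F(z)|\le L$ and $|F(zg)-F(z)|\le L\|g-1\|$ for all $z\in X$ and
$g\in G$. Right translation by $b$ increases this norm by a factor of at
most $\|b\|^2$. Selberg's bound $\lambda_1\ge3/16$ \cite{Sel} and the
standard estimates for matrix coefficients (\cite{CHH},
\cite[Section 9.1]{Ven}) give
\begin{equation}\label{mix}
\int_XF(zg)F'(z)\,dz=\int_XF\int_XF'
+O\big(\lip F\lip{F'}\,\|g\|^{-1/3}\big),
\end{equation}
with an absolute constant, independent of $M$.

\begin{proposition}\label{P1}
There are numbers $\delta_1\ge\delta_2\ge\cdots>0$ with the following
property. Let $R\ge1$, $y>0$, $Ry^{1/2}\le|I|\le1$ and
$M\le R^{\delta_k}$. Let $\alpha_1,\dots,\alpha_k\in\R$ satisfy
\begin{equation}\label{dio}
c+y^{-1}\nz{c(\alpha_i-\alpha_j)}\ge R
\qquad(i\ne j,\ \ c=1,2,\dots),
\end{equation}
and put $z_j(x)=\Gamma(M)n(x+\alpha_j)a(y)$. Then
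\begin{equation*}
\frac1{|I|}\int_I\prod_{j=1}^kF_j(z_j(x))\,dx=\prod_{j=1}^k\int_XF_j
+O_k\Big(R^{-\delta_k}\prod_{j=1}^k\lip{F_j}\Big).
\end{equation*}
\end{proposition}

The proof is by induction on $k$ and occupies the rest of this section.
Implied constants may depend on $k$, and $R$ is taken large. After
subtracting means, and applying the induction hypothesis to the terms
with fewer factors, we may assume that $\int F_j=0$ and $\lip{F_j}\le1$
for all $j$. Let $\mathcal I$ be the average to be estimated.

\subsection*{Preliminary estimates}
Put $\UU(\beta)=\{g\in G:\|g-1\|\le\beta\}$. For a fixed Haar measure on
$G$, the set $\UU(\beta)$ has volume $\asymp\beta^3$ when $\beta\le1$,
and $X$ has volume $O(M^3)$. If $\ell(z)\ge\eps$, then by lattice
reduction
\begin{equation}\label{red}
z=\Gamma(M)\gamma g\quad\text{with}\quad\gamma\in\SL_2(\Z),\ \
\|g\|\ll1/\eps .
\end{equation}
It follows, for small $\eps$, that no element of $\UU(3\eps^3)$ other
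than $1$ fixes $z$.

For $S\ge1$ and $z\in X^k$ let
\begin{equation*}
\Phi_S(z)=\int_0^1\prod_{j=1}^kF_j\big(z_jn(r)a(1/S)\big)\,dr .
\end{equation*}
We let $G$ act diagonally on products of copies of $X$. Since
$z(x)a(S)n(r)a(1/S)=z(x+ySr)$,
\begin{equation}\label{avg}
\mathcal I=\frac1{|I|}\int_I\Phi_S\big(z(x)a(S)\big)\,dx+O(yS/|I|).
\end{equation}
If $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ lies in
$\UU(\beta)$ and $\beta\le1/10$, then
\begin{equation*}
gn(r)a(1/S)=n\Big(\frac{ar+b}{cr+d}\Big)a(1/S)
\begin{pmatrix}(cr+d)^{-1}&0\\c/S&cr+d\end{pmatrix}.
\end{equation*}
The last factor is $1+O(\beta)$. Changing the variable $r$, we get
\begin{equation}\label{stab}
\Phi_S(zg)=\Phi_S(z)+O(\beta),\quad\text{uniformly in }S.
\end{equation}

\subsection*{The case $k=1$}
Take $S=R$ and $\eps=R^{-1/33}$. By \eqref{mix},
$\int_X\Phi_S^2\ll S^{-1/3}$. If $\ell(z)\ge\eps$, then averaging
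\eqref{stab} over $\UU(\eps^3)$ and using the Cauchy--Schwarz inequality
gives
\begin{equation*}
\Phi_S(z)\ll\eps^3+M^{3/2}\eps^{-9/2}S^{-1/6}\ll M^{3/2}R^{-1/33}.
\end{equation*}
By Lemma \ref{L2} and \eqref{avg}, we may take $\delta_1=1/100$.

\subsection*{Regular points}
Now let $k\ge2$ and $\theta=1/(100k)$. For
$w=(w_2,\dots,w_k)\in X^{k-1}$ put
\begin{equation*}
\Psi_{S,w}(r)=\prod_{j=2}^kF_j\big(w_jn(r)a(1/S)\big),\qquad0\le r\le1 .
\end{equation*}
For $\bg\in G^{k-1}$ write $|\bg|=\max_j\|g_j-1\|$. We say that $w$ and
$w'$ are \emph{$\beta$-close} if $w'=w\bg$ for some $\bg$ with
$|\bg|\le\beta$. This relation is symmetric. For $\beta\le1$, two points
that are $\beta$-close to a third are $3\beta$-close.

Call $w$ \emph{$S$-regular} if, whenever $|\bg|,|\bg'|\le S^{\theta-1}$,
\begin{equation}\label{reg}
\bigg|\int_0^1\Psi_{S,w\bg}\Psi_{S,w\bg'}\bigg|\le
C\Big(\big(S\,|\bg^{-1}\bg'|\big)^{-1/3}+S^{-\theta}\Big).
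\end{equation}
The constant $C=C(k)$ is fixed by the next lemma.

\begin{lemma}\label{L4}
For a suitable $C$ and all large $S$, there is a function $V_S\ge0$ on
$X^{k-1}$ such that $\int V_S\ll S^{-1/6}$ and $V_S\ge1$ at every point
that is not $S$-regular. Moreover $V_S$ is an integral, against a signed
measure of total variation $O(S)$, of products $\prod_jf_j(w_j)$ with
$\lip{f_j}\ll S$.
\end{lemma}

\begin{proof}
Put $K=S^\theta$. Let $\Theta(w)$ be the integral in \eqref{reg}, and let
$\overline\Theta$ be its mean over $w\in X^{k-1}$. Set
$g_j(r)=a(S)n(-r)g_jn(r)a(1/S)$, so that
$\|g_j(r)-1\|\ll S\|g_j-1\|\le K$. Then
\begin{equation*}
\Theta(w)=\int_0^1\prod_jf_{j,r}\big(w_jn(r)a(1/S)\big)\,dr,\qquad
f_{j,r}(z)=F_j(zg_j(r))F_j(zg_j'(r)).
\end{equation*}

Choose $j$ with $\|g_j^{-1}g_j'-1\|=|\bg^{-1}\bg'|$, and write
$g_j^{-1}g_j'=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.
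The upper right entry of $g_j(r)^{-1}g_j'(r)$ is $S(b+(a-d)r-cr^2)$.
Since $g_j^{-1}g_j'$ is near $1$ and has determinant $1$, we have
$\max\{|b|,|a-d|,|c|\}\gg|\bg^{-1}\bg'|$. Hence \eqref{mix} gives
\begin{equation*}
\overline\Theta\ll\int_0^1\big(S\,|b+(a-d)r-cr^2|\big)^{-1/3}dr
\ll\big(S\,|\bg^{-1}\bg'|\big)^{-1/3}.
\end{equation*}

Next, $|f_{j,r}|\le1$ and $\lip{f_{j,r}}\ll K^2$, while
\begin{equation*}
n(r')a(1/S)=n(r)a(1/S)n(S(r'-r)).
\end{equation*}
Applying \eqref{mix} in each coordinate,
\begin{equation*}
\int_{X^{k-1}}(\Theta-\overline\Theta)^2\ll
K^4\int_0^1\!\!\int_0^1(S|r-r'|)^{-1/3}dr\,dr'\ll K^4S^{-1/3}.
\end{equation*}

The ball $|\bg|\le K/S$ contains a set $\mathcal N$ of $O(K^{6(k-1)})$
elements such that every $\bg$ in the ball satisfies
$|\bg_0^{-1}\bg|\le1/(KS)$ for some $\bg_0\in\mathcal N$. Replacing $\bg$
by $\bg_0$ changes $\Psi_{S,w\bg}$ by $O(1/K)$. So it changes $\Theta$
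and $\overline\Theta$ by $O(1/K)$. Put
\begin{equation*}
V_S=K^2\sum_{\bg,\bg'\in\mathcal N}(\Theta-\overline\Theta)^2 .
\end{equation*}
If $V_S(w)<1$, then \eqref{reg} holds with a suitable $C$. Also
$\int V_S\ll K^{12k}S^{-1/3}\le S^{-1/6}$. The last assertion follows on
expanding the squares.
\end{proof}

\subsection*{A sequence of scales}
Let $L$ be the least integer with $(1+\theta/3)^L\ge5000k$. Let $S_0$ be
a small power of $R$, and for $1\le l\le L$ put
\begin{equation*}
T_l=\lceil S_{l-1}^{\theta/3}\rceil,\qquad S_l=T_lS_{l-1}.
\end{equation*}
Then $S_0^{5000k}\le S_L\le S_0^{2^L}$. We fix the exponent of $R$ in
$S_0$, depending only on $k$, so that $S_L^{10kL}\le R^{\delta_{k-1}}$.
Set
\begin{equation*}
A=S_0^{\theta/4},\qquad\eta=S_0^{-\theta/(30L)},\qquad
\eta_l=3^{l-L}\eta ,
\end{equation*}
and define $\delta_k$ by $\eta=R^{-\delta_k}$. Thus $M\le1/\eta$.

At level $l\ge1$, the \emph{children} of $w$ are the points
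$w[i]=wn(i/T_l)a(1/T_l)$ for $0\le i<T_l$. They satisfy
\begin{equation}\label{child}
\Psi_{S_l,w}\big((i+r)/T_l\big)=\Psi_{S_{l-1},w[i]}(r).
\end{equation}
Let $\WW_l$ be the set of $S_l$-regular points $w$ such that
$\ell(w_j)\ge1/S_0$ for all $j$ and, if $l\ge1$, at most $\eta_{l-1}T_l$
children of $w$ lie outside $\WW_{l-1}$.

Write $z'(x)=(z_2(x),\dots,z_k(x))$. Let $p_l$ be the supremum, over
$b\in G$ with $\|b\|\le S_L^{L-l+1}$, of the proportion of $x\in I$ with
$z'(x)b\notin\WW_l$. By Lemma \ref{L4} and the induction hypothesis, the
proportion of $x$ for which $z'(x)b$ is not $S_l$-regular is
\begin{equation*}
\ll S_l^{-1/6}+S_l(S_l\|b\|^2)^{k-1}R^{-\delta_{k-1}}\ll S_0^{-1/6}.
\end{equation*}
The function $\min\{1,\max\{0,1-\log(S_0\ell)\}\}$ on $X$ has Lipschitz
norm $O(1)$ and mean $O(S_0^{-2})$. So the case $k=1$ shows that, for
each $j$, we have $\ell(z_j(x)b)<1/S_0$ only for a proportion
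$O(S_0^{-1})$ of $x$. Since $\|n(i/T_l)a(1/T_l)\|\le S_L$, Markov's
inequality now gives
\begin{equation*}
p_0\ll S_0^{-1/6},\qquad p_l\ll S_0^{-1/6}+p_{l-1}/\eta_{l-1}.
\end{equation*}
Therefore
\begin{equation}\label{pL}
p_L\ll S_0^{-1/6}\eta^{-L}\ll\eta^2 .
\end{equation}

\subsection*{Few orbits correlate with a given function}
For measurable $\phi:[0,1]\to[-1,1]$ let
\begin{equation*}
\LL_l(\phi)=\bigg\{w\in\WW_l:\
\bigg|\int_0^1\phi\,\Psi_{S_l,w}\bigg|\ge\eta_l\bigg\}.
\end{equation*}

\begin{lemma}\label{L5}
For every $\phi$ there is a set of at most $S_0^{13k}$ points of
$\LL_L(\phi)$ such that each point of $\LL_L(\phi)$ is $A/S_L$-close to
one of them.
\end{lemma}

\begin{proof}
Let $N_l$ be the largest size, over all $\phi$, of a subset of
$\LL_l(\phi)$ in which no two distinct points are $A/S_l$-close. It
suffices to show that $N_L\le S_0^{13k}$.

Represent each coordinate as in \eqref{red} with $\eps=1/S_0$. Classify
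it by the coset of $\gamma$ and by a cube of side $S_0^{-2}$ containing
$g$. Points in the same class are $O(1/S_0)$-close. Hence
\begin{equation*}
N_0\ll(M^3S_0^{12})^{k-1}\le S_0^{13(k-1)}.
\end{equation*}

Let $l\ge1$, and let $\mathcal E\subset\LL_l(\phi)$ be a set as in the
definition of $N_l$. Put $\phi_i(r)=\phi((i+r)/T_l)$. Take
$w\in\mathcal E$. By \eqref{child} and $\eta_l=3\eta_{l-1}$, a proportion
at least $2\eta_{l-1}$ of the indices $i$ satisfy
$|\int\phi_i\Psi_{S_{l-1},w[i]}|\ge\eta_{l-1}$. So a proportion at least
$\eta_{l-1}$ satisfy $w[i]\in\LL_{l-1}(\phi_i)$. We can therefore fix an
index $i$ for which this holds for at least $\eta_{l-1}|\mathcal E|$
points $w$.

These points fall into at most $N_{l-1}$ classes, in each of which the
children $w[i]$ are pairwise $3A/S_{l-1}$-close. Conjugating by
$n(i/T_l)a(1/T_l)$, whose norm is $O(T_l^{1/2})$, shows that the points
$w$ of a class are pairwise $\beta$-close with
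\begin{equation*}
\beta\ll T_l^2A/S_l\ll S_l^{11\theta/12-1}.
\end{equation*}
So a class of size $t$ has the form $w\bg_1,\dots,w\bg_t$, where $w$ is
one of its members and $|\bg_e|\le S_l^{\theta-1}$ for $1\le e\le t$. The
point $w$ is $S_l$-regular, and $|\bg_e^{-1}\bg_{e'}|>A/S_l$ for
$e\ne e'$. For suitable signs, the Cauchy--Schwarz inequality and
\eqref{reg} give
\begin{equation*}
t^2\eta_l^2\le\int_0^1\Big(\sum_{e=1}^t\pm\Psi_{S_l,w\bg_e}\Big)^2
\le t+O(t^2A^{-1/3}).
\end{equation*}
Since $A^{-1/3}=S_0^{-\theta/12}=o(\eta_0^2)$, we get $t\le2\eta_l^{-2}$.
Thus $N_l\le2\eta_0^{-3}N_{l-1}$, and
$N_L\ll\eta^{-3L}N_0\ll S_0^{13(k-1)+1}$.
\end{proof}

\subsection*{End of the induction}
Suppose that $|\mathcal I|\ge8\eta$. Put $S=S_L$ and
$\UU=\UU(S_0^{-3})$, and write $Z(x)=z(x)a(S)=(Z_1(x),Z'(x))$. By
\eqref{avg}, $|\Phi_S(Z(x))|\ge2\eta$ for a proportion at least $5\eta$
of $x\in I$. Call $(x,g)\in I\times\UU$ \emph{admissible} if
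\begin{equation*}
|\Phi_S(Z(x)g)|\ge\eta,\qquad Z'(x)g\in\WW_L,\qquad
\ell(Z_1(x)g)\ge1/S_0 .
\end{equation*}
By \eqref{stab}, \eqref{pL} and the cusp estimate preceding \eqref{pL},
for each $g\in\UU$ the pair $(x,g)$ is admissible for a proportion at
least $\eta$ of $x$.

For fixed $x$, the map $g\mapsto Z_1(x)g$ is injective on the admissible
$g$, by the statement following \eqref{red}. By Fubini's theorem there is
a point $w_1\in X$, with $\ell(w_1)\ge1/S_0$, such that for a proportion
$\gg\eta S_0^{-9}M^{-3}\ge S_0^{-10}$ of $x\in I$ some admissible $(x,g)$
has $Z_1(x)g=w_1$.

For these pairs $Z'(x)g\in\LL_L(\phi)$, with the single function
$\phi(r)=F_1(w_1n(r)a(1/S))$. Put $K=S_0^{20k}$. By Lemma \ref{L5}, for a
proportion at least $1/K$ of $x\in I$ the point $Z'(x)g$ is also
$A/S$-close to one fixed $w\in\WW_L$.

Project $w_1$ and $w_2$ to $\SL_2(\Z)\backslash G$, and represent them by
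$g_1,g_2\in G$ of norm $O(S_0)$. For the $x$ just obtained there are
$\gamma,\gamma'\in\SL_2(\Z)$ and $u\in\UU(A/S)$ with
\begin{equation*}
\gamma n(x+\alpha_1)a(yS)g=g_1,\qquad
\gamma'n(x+\alpha_2)a(yS)g=g_2u .
\end{equation*}
Hence $\|\gamma n(x+\alpha_1)a(yS)\|\le K$, and
\begin{equation*}
\|\gamma'n(\alpha_2-\alpha_1)\gamma^{-1}-g_2g_1^{-1}\|\le S_0^3/S
\le K^{-200}.
\end{equation*}
Also $\|g_2g_1^{-1}\|\le K$ and $K^{200}yS\le yS^2\le|I|^2$. Apply Lemma
\ref{L3} on $I+\alpha_1$ with $Y=yS$. It gives $c\le K^{55}\le S$ with
\begin{equation*}
c+y^{-1}\nz{c(\alpha_2-\alpha_1)}\le2S^2<R .
\end{equation*}
This contradicts \eqref{dio}. So $|\mathcal I|<8R^{-\delta_k}$, and
Proposition \ref{P1} is proved.

\section{Proof of Theorem \ref{T1}.}

We return to the notation of Section 2, and put
$\delta'=\delta_\nu/(6\nu)$ and $\delta=\delta'/(14\nu)$. Both
$\RR^{(\nu)}_{Q,I}(\BB)$ and $\MM_\Pi(\BB)$ are $O(1)$, so we may assume
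that $R$ is large. We first show that, for Lipschitz $H$,
\begin{equation}\label{smooth}
\int H\,d\RR^{(\nu)}_{Q,I}=\int H\,d\MM_\Pi+O\big(\lip HR^{-\delta'}\big).
\end{equation}

Normalize $\lip H=1$, and let $\eps=R^{-\delta'}$. We make two changes to
$\Sigma_f$. First, with $\chi(t)=\max\{0,1-|t|\}$, we replace $f(s)$ by
\begin{equation*}
\sum_{r\in\Z^\nu}f(\eps r)\prod_{j=1}^\nu\chi(s_j/\eps-r_j).
\end{equation*}
This sum has $O(\eps^{-\nu})$ terms, and the change in $\Sigma_f$ is
$O(\eps)$.

Second, we give each $s_j$ the weight $\omega(u_j)$, where $(u_j,v_j)$ is
the vector that produces $s_j$. Here $0\le\omega\le1$ is supported in
$[\eps,1]$, equals $1$ on $[2\eps,1-\eps]$, and has Lipschitz constant
$1/\eps$. By Siegel's formula this changes \eqref{Mexpr} by $O(\eps)$. In
\eqref{Rexpr} we have $u_j=q_j/Q$, where $q_j$ is the denominator of
$\gamma_j$. Only $O(\eps Q)$ denominators are affected, and each has
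$O(Q|I|)$ fractions in an interval of length $O(|I|)$. So \eqref{Rexpr}
also changes by $O(\eps)$.

After these changes, $\Sigma_f$ is a combination with bounded
coefficients of $O(\eps^{-\nu})$ products $\prod_{i\le k}F_i(g_i)$, where
\begin{equation*}
F_i(g)=\prod_{j\in C_i}\
\sum_{\substack{(u,v)=pn(\rho_j)g\\p\ \mathrm{primitive}}}
\omega(u)\,\chi\Big(-\frac{c_0v}{\eps u}-r_j\Big).
\end{equation*}
Each sum has $O(1)$ nonzero terms. The summand is supported where
$|(u,v)|\ll D$, and its Lipschitz constant in $(u,v)$ is $O(D/\eps^2)$.
Thus $\lip{F_i}\ll D^2/\eps^2$.

We have $M\le D^{2\nu}\le R^{\delta_\nu}$. By \eqref{hyp} and $N\le Q^2$,
condition \eqref{dio} holds with $y=Q^{-2}$ for the shifts
$\alpha_{\max C_i}$. So Proposition \ref{P1} applies to each product, with
total error
\begin{equation*}
\ll\eps^{-\nu}(D/\eps)^{2\nu}R^{-\delta_\nu}\le R^{-\delta'} .
\end{equation*}
Together with \eqref{Mexpr} and \eqref{Rexpr}, this proves
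\eqref{smooth}.

Now let $\BB=J_1\times\dots\times J_{\nu-1}$. Some care is needed because
$\RR_\rho$ has atoms. Suppose that $j$ and $j+1$ lie in the same block,
and put $\zeta_j=N(\rho_j-\rho_{j+1})$. Neither measure charges the
points whose $j$-th coordinate $t$ satisfies $0<|t-\zeta_j|<1/(4m)$. For
$\RR^{(\nu)}_{Q,I}$ this holds because
$\gamma_j-\gamma_{j+1}-\rho_j+\rho_{j+1}$ has denominator at most $mQ^2$.
For $\MM_\Pi$ it follows from \eqref{gap}, since $t-\zeta_j=s_j-s_{j+1}$
in \eqref{Mexpr}. We add the $1/(8m)$-neighbourhood of $\zeta_j$ to $J_j$
if $\zeta_j\in J_j$, and remove it otherwise. This changes neither
measure of $\BB$, and the endpoints of $J_j$ are now at distance at least
$1/(8m)$ from $\zeta_j$.

Let $\eps_1=R^{-\delta'/2}=D^{-7\nu}$, so that $\eps_1<1/(8m)$. Choose
$0\le H_-\le1_\BB\le H_+\le1$ with $\lip{H_\pm}\ll1/\eps_1$, supported as
in Section 2, and differing only where some coordinate is within $\eps_1$
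of an endpoint of the corresponding $J_j$. We bound the $\MM_\Pi$-measure
of the slab belonging to the index $j$ by \eqref{Mexpr}. There are $O(1)$
choices for the coordinates other than $s_j$ and $s_{j+1}$.

If $j$ and $j+1$ lie in different blocks, then $s_j$ and $s_{j+1}$ come
from independent lattices. Lemma \ref{L1}(i) with $n=1$ gives the bound
$O(\eps_1)$. If they lie in the same block, we translate on the left so
that $\rho_{j+1}$ becomes $0$. Then Lemma \ref{L1}(i) and (ii), with
$L\ll D$, give the bound $O(D^2m^5\eps_1)$. By \eqref{smooth},
\begin{equation*}
\RR^{(\nu)}_{Q,I}(\BB)-\MM_\Pi(\BB)\ll
D^{2+5\nu}\eps_1+R^{-\delta'}/\eps_1\ll D^{-1}.
\end{equation*}
This is \eqref{main}.

For the last assertion, put $R_l=(Q|I|)^{(\delta/\nu)^l}$ for
$0\le l\le\nu$. Let $\Pi_l$ be the partition into the components of the
graph that joins $i$ and $j$ when $h(\alpha_i-\alpha_j)<R_l$. Each
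$\Pi_{l+1}$ refines $\Pi_l$, so $\Pi_l=\Pi_{l+1}$ for some $l\le\nu-1$.
Heights between different blocks of $\Pi_l$ are at least $R_l$. By
submultiplicativity, heights within a block are at most
$R_{l+1}^\nu=R_l^\delta$. This completes the proof of Theorem \ref{T1}.

\begin{proof}[Proof of Corollary \ref{C1}]
For the estimate, take singleton blocks and $R=\min\{h_\xi,Q|I|\}$.
Conversely, suppose that $h(\alpha_i-\alpha_j)$ is bounded along a
subsequence, for some $i<j$. Passing to a further subsequence, there are
a fixed $m$ and numbers $\rho\in m^{-1}\Z$ such that
$N(\alpha_i-\alpha_j-\rho)$ converges. No tuple satisfies
$0<N(\gamma_i-\gamma_j-\rho)<1/(4m)$. Hence some fixed box $\BB$ of
positive volume has $\RR^{(\nu)}_{Q,I}(\xi+\BB)=0$ for all large $Q$ in
the subsequence.
\end{proof}

\section{Proof of Theorem \ref{T2}.}

In this section $\eps$ may change from line to line, $\mu$ is the
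M\"obius function, and $e(t)=\exp(2\pi it)$. Put $J=\BB/N$,
$h=h(\xi/N)$ and $U=Q^{1/2}$. By submultiplicativity, $h(\beta)\gg h$ for
all $\beta$ in the closure of $J$.

For $1$-periodic $f$,
\begin{equation*}
\sum_{\gamma\in\FF_Q\cap[0,1)}f(\gamma)
=\sum_{rq\le Q}\mu(r)\sum_{a\bmod q}f(a/q).
\end{equation*}
Modulo $1$, the differences $a/q-a'/q'$ cover each multiple of $1/[q,q']$
exactly $d=(q,q')$ times. Let $E(n)=\#(\Z\cap nJ)-n|J|$. Detecting the
coprimality of $q/d$ and $q'/d$ by $\mu(v)$, we get
\begin{equation}\label{pair}
N\big(\RR^{(2)}_{Q,[0,1)}(\BB)-|\BB|\big)
=\sum_{r_1,r_2,d,v\le Q}\mu(r_1)\mu(r_2)\mu(v)\,d
\sum_{\substack{q_1\le X_1\\q_2\le X_2}}E(dv^2q_1q_2),
\end{equation}
where $X_i=Q/(r_idv)$. Write $s=r_1r_2d$ and $n=dv^2q_1q_2$. Then
$n\le Q^2/s$, $n|J|\ll1/s$ and $dX_1X_2=Q^2/(sv^2)$.

Since $|E(n)|\le1$, the terms with $v>U$ contribute $O(Q^{2+\eps}/U)$.
Consider next the terms with $s>U$. The part $n|J|$ of $E(n)$ contributes
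$O(Q^{2+\eps}/U)$. Each element of $\Z\cap nJ$ determines a reduced
fraction $b/c\in J$ with $c\mid n$, and $h\ll c\le Q^2/U$. Given $b/c$,
$r_1$, $r_2$ and $d$, there are at most $Q^2/(s[c,d])$ values of $n$, and
each comes from $O(Q^\eps)$ triples $(v,q_1,q_2)$. There are $O(C^2/N+1)$
fractions $b/c\in J$ with $c\le C$. So this part is
\begin{equation*}
\ll Q^{2+\eps}\sum_{\substack{b/c\in J\\c\le Q^2/U}}\frac1c
\sum_{r_1,r_2,d\le Q}\frac{(c,d)}{r_1r_2d}
\ll Q^{2+\eps}\Big(\frac1U+\frac1h\Big).
\end{equation*}

There remain the terms with $s,v\le U$, and by symmetry we may take
$r_1\le r_2$. Let $\beta_1\le\beta_2$ be the endpoints of $J$. Then
$E(n)=\{n\beta_1\}-\{n\beta_2\}$, with the appropriate one-sided values
at the integers. Vaaler's approximation \cite{Vaa} gives bounded
coefficients $a_k$ and $b_k$ such that
\begin{equation*}
\bigg|E(n)-\sum_{0<|k|\le Q}\frac{a_k}k
\big(e(kn\beta_1)-e(kn\beta_2)\big)\bigg|
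\le\frac1Q\sum_{i=1}^2\sum_{|k|\le Q}b_ke(kn\beta_i).
\end{equation*}
We sum over $q_1$, using geometric series. For $0<|k|<s$ in the sum on
the left, we first write
$k^{-1}(e(kn\beta_1)-e(kn\beta_2))=-2\pi i\int_Jn\,e(kn\beta)\,d\beta$
and use partial summation. This gives
\begin{equation}\label{q1}
\sum_{q_1\le X_1}E(n)\ll\frac{X_1}Q+\int\sum_{k=1}^Q
\frac{\min\{X_1,\nz{kdv^2q_2\beta}^{-1}\}}{\max\{k,s\}}\,d\omega(\beta).
\end{equation}
Here $\omega$ is the sum of the unit masses at $\beta_1$ and $\beta_2$
and, if $|J|>0$, of normalized Lebesgue measure on $J$. The terms $X_1/Q$
contribute $O(Q^{1+\eps})$ to \eqref{pair}.

For the others we use, for $Y\ge1$, the bound
\begin{equation}\label{vin}
\sum_{1\le t\le Z}\min\{Y,\nz{t\theta}^{-1}\}\ll\log(2Y)
\Big(Z+\max_{c\ge1}\min\{YZ/c,\nz{c\theta}^{-1}\}\Big).
\end{equation}
To see this, let $1\le V\le Y$ be a power of $2$, and consider the
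integer points $(t,l)$ with $|t|\le Z$ and $|t\theta-l|\le1/V$. If they
span the plane, their number is $O(Z/V)$. Otherwise they are multiples of
one vector $(c,l_0)$, and at most $\min\{Z/c,1/(V\nz{c\theta})\}$ of them
have $t\ge1$. Multiplying by $V$ and summing over $V$ gives \eqref{vin}.

Fix $\beta$, $r_1$, $r_2$ and $v$, and restrict to $K\le k<2K$ and
$D\le d<2D$, where $D\le U/(r_1r_2)$. Group the terms by $t=kdq_2$, using
the divisor bound. Apply \eqref{vin} with $\theta=v^2\beta$,
$Y=Q/(r_1Dv)$ and $Z=2KQ/(r_2v)$. The weight $d/\max\{k,s\}$ is at most a
constant times $\min\{D/K,1/(r_1r_2)\}$. So the contribution to
\eqref{pair} is
\begin{equation}\label{block}
\ll Q^\eps\Big(\frac{UQ}{r_1r_2^2v}+\frac{Q^2}{r_1r_2h_v}\Big),\qquad
h_v=\min_{c\ge1,\ v^2\mid c}\big(c+N\nz{c\beta}\big).
\end{equation}

It remains to sum $1/h_v$ over $v\le U$. The $v$ with $h_v\ge Q/4$ give
$O(U/Q)$. Two integer pairs $(b,c)$ and $(b',c')$ with $c,c'\ge1$ and
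\begin{equation*}
c+N|c\beta-b|<Q/4,\qquad c'+N|c'\beta-b'|<Q/4
\end{equation*}
satisfy $|bc'-b'c|<1$. So all such pairs are multiples $t(b_1,c_1)$ of
one primitive pair, and $c+N|c\beta-b|\ge t\,h(\beta)$. Each $c$ is
divisible by $v^2$ for $O(Q^\eps)$ values of $v$. Hence
\begin{equation*}
\sum_{v\le U}\frac1{h_v}\ll\frac UQ+\frac{Q^\eps}h .
\end{equation*}
Summing \eqref{block} over $r_1$, $r_2$, $v$ and the dyadic ranges, we
find that \eqref{pair} is $O(Q^\eps(UQ+Q^2/U+Q^2/h))$. Since
$U=Q^{1/2}$, Theorem \ref{T2} follows.

\bigskip

\end{document}
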